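# A linear-algebra construction of the integral stringy Chow ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich, Graber and Vistoli proved that the stringy product of a smooth separated Deligne–Mumford stack is defined over $\mathbb Z$. We give a short proof based on a closed formula for the obstruction bundle, namely $\bigoplus_{0<t<1}T^{g^th}/T^{g,h}$. The ring and its axioms are obtained without curves, moduli spaces, virtual classes, $K$-theory or a quotient presentation. Curves appear only in the final comparison with the rational product, which is defined in terms of them.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a smooth separated Deligne–Mumford stack of finite type over $\mathbb C$, not necessarily proper. Write $A^*$ for Kresch's integral Chow ring [Kr].

Let $I^n$ be the stack of tuples $(x,g_1,\dots,g_n)$, where $x$ is an object of $X$ and $g_i\in\operatorname{Aut}x$. Thus $I=I^1$ is the inertia stack. The generators $e^{2\pi i/r}\in\mu_r$ identify it with the stack $\mathcal X_1$ of [AGV]. Let $j\colon X\to I$ send $x$ to $(x,1)$. Let $p_1,p_2,m\colon I^2\to I$ send $(x,g,h)$ to $(x,g)$, $(x,h)$ and $(x,gh)$. Write $T$ for the pullback of the tangent bundle of $X$ to any $I^n$.

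An operator $g$ that is unitary or of finite order is uniquely of the form $\exp(2\pi iL_g)$, with $L_g$ diagonalizable with eigenvalues in $[0,1)$. Define the *age* and the real powers of $g$ by
$$a(g)=\operatorname{tr}L_g,\qquad g^t=\exp(2\pi i\,tL_g).$$
For two such operators on a vector space $V$, put
$$E(g,h;V)=\bigoplus_{0<t<1}V^{g^th}\big/V^{g,h}.\tag{1}$$
Here superscripts denote spaces of common fixed vectors. We will see that $E(g,h;T)$ is a vector bundle on $I^2$. For $\alpha,\beta\in A^*(I)$, define
$$\alpha\star\beta=m_*\bigl(p_1^*\alpha\cdot p_2^*\beta\cdot c_{\rm top}E(g,h;T)\bigr).\tag{2}$$

**Theorem.**

1. *The product $\star$ is commutative and associative.*
2. *The map $j_*\colon A^*(X)\to (A^*(I),\star)$ is a ring homomorphism, and $j_*1$ is the identity.*
3. *On $A^*(I)\otimes\mathbb Q$, the product $\star$ is the stringy product defined by three-pointed twisted stable maps of genus zero and degree zero.*

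The existence of a product with these properties is the main result of Abramovich, Graber and Vistoli [AGV, §6.1].

### 1.2. Earlier proofs

The proof in [AGV] is the only one I know for arbitrary $X$. It uses four-pointed twisted stable maps, gluing at nodes, functoriality of virtual classes, compatible lifts of evaluation maps, and a Chow group computation over an orbifold affine line.

Simpler arguments are known for weaker statements.

- Chen and Ruan [CR], who introduced the product, and Fantechi and Göttsche [FG] describe the obstruction bundle by branched covers of $\mathbb P^1$. They compute its rank and reduce associativity to an identity involving excess bundles.
- Jarvis, Kaufmann and Kimura [JKK] find its class in rational $K$-theory using the Eichler trace formula. Hu and Wang [HW] do so using Kawasaki's index theorem.
- Hepworth [He] observes that the rank formula, applied to all irreducible representations, determines the bundle. He sketches the resulting proof of associativity in de Rham cohomology. He notes that his method cannot dispense with Riemann surfaces, and asks for an elementary description of the obstruction space.
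- Edidin, Jarvis and Kimura [EJK] construct the integral ring for quotient stacks. They define a class in equivariant $K$-theory with real coefficients, one conjugacy class at a time. They prove it integral and nonnegative using an eigenvalue inequality of Falbel and Wentworth [FW], and prove it independent of the presentation. For the comparison with curves they use [JKK].

### 1.3. What is new

The new ingredient is formula (1), which I have not found in the literature. It is the elementary description Hepworth asked for. It gives an actual bundle built from the universal automorphisms, so no integrality theorem, positivity theorem or independence of presentation is needed. Its rank is found by counting how often the eigenvalues of $g^th$ pass through $1$. Parts 1 and 2 then follow for every $X$, without the inputs listed above (§§2–4).

The other ideas are known. The monotone motion of eigenvalues in §2 is the classical mechanism of spectral flow; see for example [KLP]. Lemma 2 is Hepworth's observation, and the dimension count in §4 follows his sketch. The comparison in §5 is known in other settings [CR, FG, JKK, KLWX]. We prove it for arbitrary $X$ from the Riemann existence theorem and Riemann–Roch on $\mathbb P^1$.

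No lemma of [AGV] is used. Like [AGV], we work over $\mathbb C$. We do not address the remark there that its methods also apply over other fields of characteristic zero.

## 2. Counting eigenvalues

We use Rellich's theorem [Ka, Ch. II, Theorem 1.10 and §6.2]: a real-analytic path of unitary matrices has a real-analytic orthonormal basis of eigenvectors, with real-analytic eigenvalues.

**Lemma 1.** *Let $g,h$ be unitary operators on a finite-dimensional Hermitian space $V$. Only finitely many summands of (1) are nonzero, and*
$$\dim E(g,h;V)=a(g)+a(h)-a(gh)-\dim V^{gh}+\dim V^{g,h}.\tag{3}$$

*Proof.* Both sides are additive in $V$ and vanish when $g=h=1$. Passing to the orthogonal complement of $V^{g,h}$, we may assume $V^{g,h}=0$.

Put $u(t)=g^th$. Choose an analytic orthonormal eigenbasis and real-analytic functions $\theta_l$ with
$$u(t)v_l(t)=e^{2\pi i\theta_l(t)}v_l(t),\qquad 0\le\theta_l(0)<1.$$
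Differentiate this equation, using $u'=2\pi iL_gu$, and take the inner product with $v_l$. The terms containing $v_l'$ cancel because $u$ is unitary. This leaves
$$\theta_l'=\langle L_gv_l,v_l\rangle\ge0.\tag{4}$$

The inequality is strict whenever $\theta_l(t)\in\mathbb Z$. Otherwise $L_gv_l(t)=0$, since $L_g$ is positive semidefinite. Then $v_l(t)$ is fixed by $g$, $g^t$ and $g^th$, hence also by $h$. This contradicts $V^{g,h}=0$.

So on $(0,1]$ the function $\theta_l$ takes each of the values $1,\dots,\lfloor\theta_l(1)\rfloor$ exactly once, and takes no other integer value.

Summing (4) over $l$ gives $\sum\theta_l'=a(g)$. Hence $\sum\theta_l(1)=a(g)+a(h)$. The fractional parts of the $\theta_l(1)$ add up to $a(gh)$. Therefore
$$\sum_{0<t\le1}\dim V^{g^th}=\sum_l\lfloor\theta_l(1)\rfloor=a(g)+a(h)-a(gh).$$
Removing the term $t=1$ gives (3). ∎

The lemma applies to every representation of a finite group, by choosing an invariant Hermitian form.

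**Example.** Take $g=\begin{pmatrix}i&0\\0&-i\end{pmatrix}$ and $h=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, which generate the quaternion group. The characteristic polynomial of $g^th$ is $\lambda^2+e^{2\pi it}$. So only $t=1/2$ contributes and $E$ is a line, in agreement with the example in [He].

## 3. Standard facts about stacks

### 3.1. Inertia stacks

Étale locally on its coarse space, $X$ has the form $[U/G]$ with $U$ smooth and affine and $G$ finite [AV, Lemma 2.2.3]. Over such a chart,
$$I^n=\Bigl[\coprod_{(g_1,\dots,g_n)\in G^n}U^{g_1,\dots,g_n}\Big/G\Bigr].\tag{5}$$
The universal automorphisms $g_i$ act on $T$; in the chart they act by their differentials. Fixed loci of finite groups are smooth, so $I^n$ is smooth, with tangent bundle $T^{g_1,\dots,g_n}\subset T$.

Since $X$ is separated and Deligne–Mumford, $I^n\to X$ is representable, finite and unramified. The same then holds for every $X$-morphism between these stacks. Moreover, the section $j$ is an open and closed immersion.

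It follows that the locus where a given word in $g_1,\dots,g_n$ equals $1$ is open and closed. On a connected component of $I^n$, the $g_i$ therefore generate one fixed finite group $H$. This group embeds in $\operatorname{Aut}x$ at every point and acts $\mathcal O$-linearly on $T$.

### 3.2. Dimensions determine bundles

Fix such a component. We will apply to $T$ the following constructions on a representation $V$ of $H$:

- kernels of elements of $\mathbb C[H]$, and sums, intersections and quotients of these subspaces;
- $(M\otimes V)^H$, for a fixed finite-dimensional representation $M$;
- finite direct sums of the above.

Formula (1) is of this kind. Indeed, $g^t$ is a polynomial in $g$, so $V^{g^th}$ is the kernel of $g^th-1\in\mathbb C[H]$. Lemma 1, applied to the regular representation, shows that one finite set of values of $t$ suffices for all $V$.

**Lemma 2** (Hepworth). *For each such construction $F$, the sheaf $F(T)$ is a vector bundle whose formation commutes with pullback. Up to isomorphism, it depends only on the function $V\mapsto\dim F(V)$ on representations of $H$.*

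*Proof.* Write $T=\bigoplus_\rho\rho\otimes T_\rho$, where $\rho$ runs over the irreducible representations of $H$ and $T_\rho$ is the vector bundle $\operatorname{Hom}_H(\rho,T)$. The group acts only on the factors $\rho$. Hence
$$F(T)=\bigoplus_\rho F(\rho)\otimes T_\rho\cong\bigoplus_\rho T_\rho^{\oplus\dim F(\rho)}.\qquad∎$$

### 3.3. Intersection theory

On smooth Deligne–Mumford stacks, Kresch's rings have pullbacks and Chern classes. They have pushforwards along projective morphisms, including finite representable ones, and these satisfy the projection formula [Kr]. Isomorphic morphisms induce the same maps. In particular, (2) is well defined.

We need the usual excess intersection formula. Let
$$\begin{array}{ccc}
Z&\xrightarrow{\ f'\ }&B\\
{\scriptstyle q'}\big\downarrow\ &&\ \big\downarrow{\scriptstyle q}\\
A&\xrightarrow{\ f\ }&Y
\end{array}$$
be a cartesian square of smooth Deligne–Mumford stacks, with all maps representable, finite and unramified. Then
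$$q^*f_*\xi=f'_*\bigl(q'^*\xi\cdot c_{\rm top}Q\bigr),\qquad Q=T_Y/(T_A+T_B),\tag{6}$$
where the tangent bundles are pulled back to $Z$.

The proof for schemes [Fu, Theorem 6.3] applies. Gysin maps of regular local immersions commute with projective pushforward [Kr, Theorem 2.1.12(ix)], so $q^*f_*=f'_*q^!$. The normal bundle $N'$ of $q'$ is a subbundle of $N=f'^*N_q$, with quotient $Q$. Both $q^!\xi$ and $q'^*\xi$ arise by specializing $\xi$ to $N'$ and then intersecting with the zero section, in $N$ and in $N'$ respectively. Since $N'\subset N$ is the transverse zero locus of the tautological section of $Q$, we get $q^!\xi=q'^*\xi\cdot c_{\rm top}Q$.

## 4. The ring axioms

We abbreviate $E(g,h;T)$ to $E(g,h)$.

**The identity and $j_*$.** Let $\varepsilon\colon I\to X$ be the projection, and let $\xi\in A^*(X)$. The locus $g=1$ is open and closed in $I^2$, and $p_2=m$ identifies it with $I$. The class $p_1^*j_*\xi$ equals $\varepsilon^*\xi$ on this locus and vanishes elsewhere. Since $E(1,h)=0$ by (1),
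$$j_*\xi\star\beta=\varepsilon^*\xi\cdot\beta.$$
Hence $j_*1\star\beta=\beta$ and $j_*\xi\star j_*\eta=j_*(\xi\eta)$.

**Commutativity.** Let $\tau$ be the automorphism $(x,g,h)\mapsto(x,ghg^{-1},g)$ of $I^2$. Then $m\tau=m$ and $p_2\tau=p_1$. The arrow $g\colon x\to x$ gives an isomorphism $p_2\cong p_1\tau$.

The right side of (3) is unchanged by $\tau$, so $\tau^*E(g,h)\cong E(g,h)$ by Lemma 2. Inserting $\tau_*\tau^*=\mathrm{id}$ in (2) gives $\alpha\star\beta=\beta\star\alpha$.

**Associativity.** Write objects of $I^3$ as $(x,g,h,k)$. The square
$$\begin{array}{ccc}
I^3&\xrightarrow{\ (gh,\,k)\ }&I^2\\
{\scriptstyle (g,h)}\big\downarrow\quad&&\ \big\downarrow{\scriptstyle p_1}\\
I^2&\xrightarrow{\quad m\quad}&I
\end{array}$$
is cartesian. By §3.1, its excess bundle is $T^{gh}/(T^{g,h}+T^{gh,k})$.

Let $\pi_1,\pi_2,\pi_3,m_3\colon I^3\to I$ be given by $g$, $h$, $k$ and $ghk$. Formula (6) and the projection formula give
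$$(\alpha\star\beta)\star\gamma=m_{3*}\bigl(\pi_1^*\alpha\cdot\pi_2^*\beta\cdot\pi_3^*\gamma\cdot c_{\rm top}F(T)\bigr),$$
where
$$F(V)=E(g,h;V)\oplus\frac{V^{gh}}{V^{g,h}+V^{gh,k}}\oplus E(gh,k;V).$$
Using $p_2$ in place of $p_1$, we get the same expression for $\alpha\star(\beta\star\gamma)$, with $F$ replaced by
$$F'(V)=E(h,k;V)\oplus\frac{V^{hk}}{V^{h,k}+V^{g,hk}}\oplus E(g,hk;V).$$

Fix a component of $I^3$ and a representation $V$ of its group $\langle g,h,k\rangle$. Write $d(\cdots)=\dim V^{\cdots}$. By Lemma 1 and the equality $V^{g,h}\cap V^{gh,k}=V^{g,h,k}$, the three summands of $F(V)$ have dimensions
$$\begin{aligned}
&a(g)+a(h)-a(gh)-d(gh)+d(g,h),\\
&d(gh)-d(g,h)-d(gh,k)+d(g,h,k),\\
&a(gh)+a(k)-a(ghk)-d(ghk)+d(gh,k).
\end{aligned}$$
Their sum is
$$a(g)+a(h)+a(k)-a(ghk)-d(ghk)+d(g,h,k).$$
For $F'(V)$, the terms $a(hk)$, $d(hk)$, $d(h,k)$ and $d(g,hk)$ cancel in the same way and leave the same number. By Lemma 2, $F(T)\cong F'(T)$, so the two products agree.

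This proves parts 1 and 2 of the theorem. ∎

## 5. Comparison with the rational product

### 5.1. The definition to be matched

For $\mathbf r=(r_1,r_2,r_3)$, let $P_{\mathbf r}$ be the root stack of $\mathbb P^1$ with orders $r_1,r_2,r_3$ at $0,1,\infty$.

A three-pointed stable map of genus zero and degree zero has source $(\mathbb P^1;0,1,\infty)$. A family of smooth twisted curves is canonically the root stack of its coarse family along the markings [O2]. So $K=\mathcal K_{0,3}(X,0)$ has the following description. An object over a connected scheme $S$ is a triple $\mathbf r$ together with a representable morphism
$$f\colon P_{\mathbf r}\times S\to X$$
that sends each geometric fibre to a single point of the coarse space of $X$. Arrows are isomorphisms of such morphisms.

As the definition of the rational product presupposes, $K$ is a Deligne–Mumford stack locally of finite type [AV, O1]. The marked curves $P_{\mathbf r}$ have no deformations or automorphisms. Hence $[K]^{\rm vir}$ is the class of the obstruction theory $(R\pi_*f^*T_X)^\vee$, where $\pi$ is the universal curve. When $K$ is smooth, this class is $c_{\rm top}(R^1\pi_*f^*T_X)$ [BF, Proposition 5.6].

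Let $M\to K$ parametrize sections of the three marked gerbes. It is an étale gerbe banded by $\mu_{r_1}\times\mu_{r_2}\times\mu_{r_3}$, and $[M]^{\rm vir}$ is the pullback of $[K]^{\rm vir}$.

The evaluation map $\mathrm{ev}_\nu\colon M\to I$ records the value of $f$ at the $\nu$-th section, together with the image of the automorphism that rotates the tangent line there by $e^{2\pi i/r_\nu}$. Let $\check{\mathrm{ev}}_3$ be $\mathrm{ev}_3$ followed by $(x,g)\mapsto(x,g^{-1})$. The rational stringy product is defined [AGV, §§4.5–4.7] as
$$\check{\mathrm{ev}}_{3*}\bigl(\mathrm{ev}_1^*\alpha\cdot\mathrm{ev}_2^*\beta\cap r_1r_2r_3[M]^{\rm vir}\bigr).\tag{7}$$

### 5.2. The moduli stack is $I^2$

Fix counterclockwise loops around $0,1,\infty$ that generate the fundamental group of the punctured sphere and have product $1$. We use the Riemann existence theorem in the following form.

Suppose $g,h$ generate a finite group $H$. Put $(g_1,g_2,g_3)=(g,h,(gh)^{-1})$, and let $r_\nu$ be the order of $g_\nu$. These monodromies define a connected $H$-Galois cover $q\colon C\to\mathbb P^1$, with $[C/H]=P_{\mathbf r}$. Over the $\nu$-th marking there is a point $c_\nu$ whose stabilizer is generated by $g_\nu$, acting on the tangent line by $e^{2\pi i/r_\nu}$.

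Moreover, for a finite group $G$, the assignment $(g,h)\mapsto G\times^HC$ is an equivalence between the following groupoids:

- pairs in $G$, with simultaneous conjugations as arrows;
- triples $\mathbf r$ together with a $G$-torsor on $P_{\mathbf r}$ whose classifying map to $BG$ is representable.

Now let $(x,g,h)$ be an object of $I^2$ over a connected scheme $S$. By §3.1, the finite group $H=\langle g,h\rangle$ acts on $x$. So the pullback of $x$ to $C\times S$ is $H$-equivariant and descends to a morphism
$$[C/H]\times S\to X.$$
It is representable because $H$ embeds in the automorphism group of $x$ at every point. This defines a morphism $\Phi\colon I^2\to K$.

**Lemma 3.** *$\Phi$ is an isomorphism.*

*Proof.* It suffices to show that $\Phi$ is an equivalence on $S$-points when $S$ is the spectrum of a finite-dimensional local $\mathbb C$-algebra. For then $\Phi$ is representable and étale, and its fibre over each $\mathbb C$-point is a single point.

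An object over such an $S$, on either side, lies over one point of the coarse space of $X$. By the infinitesimal lifting property, its map to the coarse space lifts uniquely to any pointed étale neighbourhood of that point. So we may assume $X=[U/G]$, with $U$ affine and $G$ finite.

A morphism $P_{\mathbf r}\times S\to[U/G]$ is a $G$-torsor with an equivariant map to $U$. It is representable exactly when the induced map to $BG$ is. Torsors under $G$ are insensitive to nilpotents. Hence the torsors that occur are the $(G\times^HC)\times S$ attached to pairs $(g,h)\in G^2$, and their isomorphisms are the conjugations.

A $G$-equivariant map from this torsor to $U$ is the same as an $H$-equivariant map $C\times S\to U$. Since $C$ is a connected smooth projective curve and $U$ is affine, this is the same as a map $S\to U^H$.

Thus $K(S)$ is equivalent to the action groupoid of $G$ on $\coprod_{g,h}U^{g,h}(S)$. By (5), that groupoid is $I^2(S)$, and the equivalence just described is $\Phi$. ∎

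### 5.3. The virtual class is $c_{\rm top}E(g,h)$

By Lemma 3, $K$ is smooth. Over a component $Z$ of $I^2$, the universal curve is $[C/H]\times Z$, and $f^*T_X$ is given by the equivariant bundle $\mathcal O_C\boxtimes T$. Therefore
$$R^1\pi_*f^*T_X=\bigl(H^1(C,\mathcal O_C)\otimes T\bigr)^H.$$

**Lemma 4.** *This bundle is isomorphic to $E(g,h)$.*

*Proof.* By Lemma 2, it suffices to compare dimensions for each representation $V$ of $H$. Let $W=(q_*\mathcal O_C\otimes V)^H$ be the sheaf on $\mathbb P^1$ of equivariant $V$-valued functions. It is a vector bundle of rank $\dim V$, with
$$H^0(W)=V^{g,h},\qquad H^1(W)=\bigl(H^1(C,\mathcal O_C)\otimes V\bigr)^H.$$

Near $c_\nu$, choose a coordinate in which $g_\nu$ is the rotation $z\mapsto\zeta z$, where $\zeta=e^{2\pi i/r_\nu}$. Choose a basis of $V$ with $g_\nu v_l=\zeta^{k_l}v_l$ and $0\le k_l<r_\nu$. The functions $z^{k_l}v_l$ form a local basis of $W$.

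So the determinant of $q^*W\to\mathcal O_C\otimes V$ vanishes to order $\sum k_l=r_\nu a(g_\nu)$ at each of the $|H|/r_\nu$ points over the $\nu$-th marking. It vanishes nowhere else. Hence
$$\deg W=-a(g_1)-a(g_2)-a(g_3).$$
Since $g_3=(gh)^{-1}$, we have $a(g_3)=\dim V-\dim V^{gh}-a(gh)$. Riemann–Roch on $\mathbb P^1$ now gives
$$\begin{aligned}
h^1(W)&=h^0(W)-\dim V-\deg W\\
&=a(g)+a(h)-a(gh)-\dim V^{gh}+\dim V^{g,h}.
\end{aligned}$$
By Lemma 1, this is $\dim E(g,h;V)$. ∎

This computation is the classical reason that the right side of (3) is a nonnegative integer [CR, FG]. Lemma 1 is what makes the construction of the ring independent of it.

### 5.4. End of the proof

Identify $K$ with $I^2$. By Lemma 4, $[K]^{\rm vir}=c_{\rm top}E(g,h)$.

The points $c_1,c_2,c_3$ define a section $\sigma\colon K\to M$. The automorphism rotating the tangent line at $c_\nu$ by $e^{2\pi i/r_\nu}$ is $g_\nu$, so
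$$\mathrm{ev}_1\sigma=p_1,\qquad\mathrm{ev}_2\sigma=p_2,\qquad\check{\mathrm{ev}}_3\sigma=m.$$
As a section of the gerbe $M\to K$, the map $\sigma$ is finite étale of degree $r_1r_2r_3$. Thus
$$\sigma_*[K]^{\rm vir}=\sigma_*\sigma^*[M]^{\rm vir}=r_1r_2r_3[M]^{\rm vir}.$$
By the projection formula, (7) equals
$$m_*\bigl(p_1^*\alpha\cdot p_2^*\beta\cdot c_{\rm top}E(g,h)\bigr)=\alpha\star\beta.$$
This proves part 3 and completes the proof of the theorem. ∎

Lemmas 3 and 4 are isomorphisms of stacks and of bundles. So $\star$ also agrees over $\mathbb Z$ with the product of [AGV, §6.2], formed with the lifts of the evaluation maps given by $\sigma$.
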